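\documentclass{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{step}{Step}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\cd}{\mathsf{cd}}
\DeclareMathOperator{\FV}{\mathsf{FV}}
\DeclareMathOperator{\Fill}{\mathsf{Fill}}

\title[The subgroup theorem in rational dimension $2$]{A short proof of the subgroup theorem for hyperbolic groups in rational dimension $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arora and Mart\'inez-Pedroza showed that hyperbolicity passes to the finitely presented subgroups of a hyperbolic group $G$ with $\cd_\Q(G)\leq 2$. We give a short proof that uses only textbook facts. A linear choice of fillings in $G$ yields an isoperimetric inequality for the subgroup, and a winding number in the plane converts this inequality into slim triangles. The argument works unchanged over any ring.
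\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a ring with $1\neq 0$. For a group $G$, the inequality $\cd_R(G)\leq 2$ means that the trivial $RG$-module $R$ has projective dimension at most two. This note gives a short proof of the following result.

\begin{theorem}[Arora and Mart\'inez-Pedroza {\cite[Theorem 1.1]{AM21}}]\label{thm:main}
Every finitely presented subgroup of a hyperbolic group $G$ with $\cd_\Q(G)\leq 2$ is hyperbolic.
\end{theorem}

The integral version is due to Gersten~\cite{Ge96}. Rational coefficients allow $G$ to have torsion, and they also cover the examples of Bestvina and Mess~\cite{BM91} with $\cd_\Q(G)=2$ and $\cd_\Z(G)=3$. An example of Brady~\cite{Br99} shows that the bound on the dimension cannot be raised.

Theorem~\ref{thm:main} has since been extended to totally disconnected locally compact groups~\cite{ACCM}, and to subgroups of type $\Q\mbox{-}FP_2$ by Petrosyan and Vankov~\cite{PV24}. Bader, Kropholler and Vankov~\cite{BKV25} then removed the restriction on the coefficients. We obtain their version at no extra cost.

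\begin{theorem}[\cite{BKV25}]\label{thm:rings}
Every subgroup of type $R\mbox{-}FP_2$ of a hyperbolic group $G$ with $\cd_R(G)\leq 2$ is hyperbolic.
\end{theorem}

The proofs in~\cite{AM21, PV24, BKV25} have two parts. The first embeds a resolution for the subgroup in a resolution for $G$ by means of a mapping cylinder, proves that the quotient of the cycle modules is projective, and compares filling norms along the resulting retraction. The second is a homological criterion for hyperbolicity, which is a substantial theorem in its own right. It is quoted from~\cite{Mi02, GM08} in~\cite{AM21}, adapted from~\cite{Mi02} in~\cite{PV24}, and quoted from Kielak and Kropholler~\cite{KK21} in~\cite{BKV25}. We replace each part by a direct argument.

\subsection*{Short loops and the proof of Theorem~\ref{thm:main}}

A \emph{loop} in a graph is a closed edge path. We also regard it as a cellular $1$-cycle with coefficients in $R$.

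\begin{definition}
A graph has \emph{$(K,L)$-fillings over $R$} if, for all $n$, each loop of length $n$ is an $R$-linear combination of at most $Kn$ loops of length at most $L$.
\end{definition}

\begin{theorem}\label{thm:algebra}
Let $G$ be hyperbolic with $\cd_R(G)\leq 2$, and let $H\leq G$ be of type $R\mbox{-}FP_2$. Then the Cayley graph of $H$ with respect to a finite generating set has $(K,L)$-fillings over $R$ for some $K$ and $L$.
\end{theorem}

\begin{theorem}\label{thm:geometry}
A connected graph with $(K,L)$-fillings over $R$ is hyperbolic, with constant $\delta=21KL^2$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:rings}]
Theorems~\ref{thm:algebra} and~\ref{thm:geometry} together give Theorem~\ref{thm:rings}. Finitely presented groups are of type $\Q\mbox{-}FP_2$, so the case $R=\Q$ gives Theorem~\ref{thm:main}.
\end{proof}

Both statements are essentially known, see~\cite{BKV25} and~\cite[Proposition 4.1]{KK21}. The contribution of this note lies in their proofs.
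\begin{enumerate}
\item For Theorem~\ref{thm:algebra}, the dimension hypothesis is used once, to choose fillings in $G$ linearly and equivariantly. The chosen fillings of loops of $H$ then involve only finitely many $H$-orbits of cells, so \emph{any} equivariant retraction of Cayley graphs carries them back to $H$. No mapping cylinders, quotient complexes or filling norms are needed. The idea of retracting onto the subgroup, and of controlling the retraction by finite generation, is Gersten's~\cite{Ge96}. See also~\cite{HM16, KP}.

\item For Theorem~\ref{thm:geometry}, we map a single loop to the plane and compare areas. The proofs in~\cite{KK21, MPSV} instead follow~\cite[Theorem III.H.2.9]{BH99}: they cut a triangle down to a hexagon or a quadrilateral and estimate a filling layer by layer. Our argument combines three classical devices. Bending a geodesic at a nearest point is a standard way to pass from stability of quasi-geodesics to slim triangles, compare~\cite{Bon96}. Truncating around a farthest point comes from the usual proof of that stability~\cite[Theorem III.H.1.7]{BH99}. Bounding area from below with two distance functions goes back to Besicovitch, and estimates of this kind appear in~\cite{Gr87, Bow95}.
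\end{enumerate}

\subsection*{Organization}
Section~\ref{sec:prelim} lists the three textbook facts that we use. Theorems~\ref{thm:algebra} and~\ref{thm:geometry} are proved in Sections~\ref{sec:algebra} and~\ref{sec:geometry}, and this completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:higher} is a supplement, which recovers the higher-dimensional inequality of~\cite{AM21} by the method of Section~\ref{sec:algebra}.

\section{Cayley graphs, Cycle modules}\label{sec:prelim}

Graphs carry the path metric $d$ with edges of length one. A connected graph is \emph{hyperbolic with constant $\delta$} if, in each geodesic triangle whose corners are vertices, every vertex of a side lies within $\delta$ of the union of the other two sides. A finitely generated group is hyperbolic if its Cayley graph is hyperbolic with some constant.

All chains have coefficients in $R$, and $Z(\Gamma)$ denotes the module of $1$-cycles of a graph $\Gamma$. Let $\Gamma$ be the Cayley graph of a group $G$ with respect to a finite generating set $S$. Its edges are indexed by $G\times S$, so $G$ acts freely on vertices and on edges. Since $\Gamma$ is connected, the sequence
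\[ 0\to Z(\Gamma)\to C_1(\Gamma)\to C_0(\Gamma)\to R\to 0 \]
is exact, and $C_1(\Gamma)$ and $C_0(\Gamma)$ are finitely generated free $RG$-modules. We use the following facts.

\begin{enumerate}
\item[(F1)] If $\cd_R(G)\leq 2$, then $Z(\Gamma)$ is a projective $RG$-module~\cite[Lemma VIII.2.1]{Br82}.

\item[(F2)] A group $G$ of type $R\mbox{-}FP_2$ is finitely generated, and $Z(\Gamma)$ is a finitely generated $RG$-module~\cite[Section VIII.4]{Br82}. In the finitely presented case, the relator loops are generators.

\item[(F3)] If $G$ is hyperbolic, then it has a finite presentation on $S$ with linear Dehn function~\cite[Section III.$\Gamma$.2]{BH99}. Let $X$ be the universal cover of the presentation complex. Then $X$ has $1$-skeleton $\Gamma$ and finitely many $G$-orbits of $2$-cells, the map $\partial\colon C_2(X)\to Z(\Gamma)$ is onto, and there is a constant $A$ such that each loop of length $n$ bounds a $2$-chain supported on at most $An$ cells.
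\end{enumerate}

\section{Proof of Theorem~\ref{thm:algebra}}\label{sec:algebra}

\begin{proof}
Enlarge a finite generating set of $H$ to one of $G$, so that the Cayley graph $\Lambda$ of $H$ is a subgraph of the Cayley graph $\Gamma$ of $G$. Take $X$ and $A$ as in (F3). By (F1), the surjection $\partial\colon C_2(X)\to Z(\Gamma)$ has an $RG$-linear section
\[ f\colon Z(\Gamma)\to C_2(X), \qquad \partial f(z)=z. \]

\begin{step}
There is $K$ such that $f(\gamma)$ is supported on at most $Kn$ cells, for each loop $\gamma$ of length $n$ in $\Gamma$.
\end{step}

There are finitely many $G$-orbits of $2$-cells $\sigma$, so the supports of the chains $f(\partial\sigma)$ have size at most some constant $B$. By (F3), $\gamma$ is a linear combination of at most $An$ cycles $\partial\sigma$. Apply $f$ and take $K=AB$.

\begin{step}
There is a set $\Sigma$ of $2$-cells, consisting of finitely many $H$-orbits, that contains the support of $f(z)$ for all $z\in Z(\Lambda)$.
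\end{step}

By (F2), the $RH$-module $Z(\Lambda)$ has finitely many generators $z_1,\dots,z_m$. Let $\Sigma$ consist of the $H$-translates of the cells that occur in $f(z_1),\dots,f(z_m)$.

\begin{step}
Retraction to $\Lambda$.
\end{step}

Define an $H$-equivariant map $\rho\colon\Gamma\to\Lambda$ as follows. On $\Lambda$ it is the identity. From each remaining $H$-orbit of vertices pick one vertex, send it to $1\in H$, and extend equivariantly. From each remaining $H$-orbit of edges pick one edge, send it to a path in $\Lambda$ between the images of its endpoints, and extend equivariantly. This is possible because $H$ acts freely and $\Lambda$ is connected.

For each $2$-cell $\sigma$, the image $\rho(\partial\sigma)$ of its boundary loop is a loop in $\Lambda$ whose length depends only on the $H$-orbit of $\sigma$. Let $L$ bound these lengths for $\sigma\in\Sigma$. If $\gamma$ is a loop of length $n$ in $\Lambda$, then Steps 1 and 2 give $f(\gamma)=\sum r_\sigma\sigma$, a sum over at most $Kn$ cells of $\Sigma$. Hence
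\[ \gamma=\rho(\gamma)=\rho(\partial f(\gamma))=\sum r_\sigma\,\rho(\partial\sigma) \]
is a linear combination of at most $Kn$ loops in $\Lambda$ of length at most $L$.
\end{proof}

\section{Proof of Theorem~\ref{thm:geometry}}\label{sec:geometry}

\setcounter{step}{0}

\begin{proof}
Consider a geodesic triangle whose corners are vertices $x,y,z$, and let $w$ be a vertex of $[x,y]$ nearest to $z$. Let $\alpha=(v_0,\dots,v_m)$ be the path that follows $[x,y]$ from $x$ to $w$ and then follows a geodesic from $w$ to $z$. Choose a vertex $p=v_k$ of $\alpha$ farthest from $[x,z]$, and put $D=d(p,[x,z])$.

It suffices to show that $D\leq 21KL^2$. Indeed, the vertices of $[x,w]$ then lie within $21KL^2$ of $[x,z]$, and exchanging $x$ and $y$ deals with $[w,y]$. Assume that $D>0$.

\begin{step}
The $3$-Lipschitz function $u(v)=d(v,x)+2\,d(v,[x,y])$ increases by at least $1$ along each edge of $\alpha$.
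\end{step}

From $x$ to $w$, the first term increases by $1$ at each edge and the second vanishes. For $v\in[w,z]$, the choice of $w$ gives $d(v,[x,y])=d(v,w)$. So from $w$ to $z$, the second term increases by $2$ at each edge and the first drops by at most $1$. This proves the claim, and it follows that
\begin{equation}\label{eq:monotone}
d(v_i,p)\leq |i-k|\leq |u(v_i)-u(p)|\leq 3\,d(v_i,p) \qquad\text{for all } i.
\end{equation}

\begin{step}
There is a loop $\gamma=\alpha'\beta$ of length at most $28D$, where $\alpha'$ is a subpath of $\alpha$ through $p$, and all vertices of $\beta$ are at distance at least $D$ from $p$.
\end{step}

Let $\alpha'$ be the subpath from $v_a$ to $v_b$, where $a=\max\{k-6D,0\}$ and $b=\min\{k+6D,m\}$. Let $\beta$ run from $v_b$ to $[x,z]$ by a shortest path, then along $[x,z]$, and then by a shortest path from $[x,z]$ to $v_a$. The two connecting paths have length at most $D$, by the choice of $p$. Since $\alpha'$ has length at most $12D$, the part of $\beta$ on the geodesic $[x,z]$ has length at most $14D$. The total is at most $28D$.

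All of $[x,z]$ is at distance at least $D$ from $p$. If $a=0$, the connecting path at $v_a$ is the single point $x\in[x,z]$. Otherwise $d(v_a,p)\geq 2D$ by~\eqref{eq:monotone}, so this path is again at distance at least $D$ from $p$. The same holds at $v_b$.

\begin{step}
The image of $\gamma$ in the plane winds once around a triangle of area $D^2$.
\end{step}

Map the graph to the $(s,t)$-plane by setting
\[ \phi(v)=\bigl(u(v)-u(p),\ d(v,p)\bigr) \]
on vertices and extending linearly over edges. Let $T=\{(s,t) : |s|<t<D\}$, a triangle of area $D^2$. Fix a point $\xi=(s_0,t_0)\in T$ with $s_0\notin\Z$, and consider the open vertical ray going down from $\xi$. For an oriented edge $e$, put $\theta(e)=1$ if $\phi(e)$ crosses this ray from left to right, $\theta(e)=-1$ if it crosses from right to left, and $\theta(e)=0$ otherwise. Extend $\theta$ to an $R$-linear map from $1$-chains to $R$. We claim that $\theta(\gamma)=1$.

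The path $\phi(\beta)$ lies in the half-plane $t\geq D$, so it misses the ray. By Step~1 and~\eqref{eq:monotone}, the path $\phi(\alpha')$ moves strictly from left to right, passes through $\phi(p)=(0,0)$, and stays in the region $t\leq|s|$. Its endpoints lie on $\phi(\beta)$, so it starts in $s\leq -D$ and ends in $s\geq D$. It therefore crosses the line $s=s_0$ exactly once, at a height of at most $|s_0|<t_0$. This proves the claim.

\begin{step}
Comparison of areas.
\end{step}

By hypothesis, $\gamma=\sum_{j=1}^N r_j\gamma_j$, where $N\leq 28KD$ and each $\gamma_j$ is a loop of length at most $L$. Any two vertices of $\gamma_j$ are within $L/2$ of each other, so $\phi(\gamma_j)$ lies in a closed axis-parallel rectangle $B_j$ of width $3L/2$ and height $L/2$.

Let $\xi$ be as in Step~3. If $\xi\notin B_j$, then the ray contains either all or none of the intersection of $B_j$ with the line $s=s_0$. A closed path crosses a line equally often in both directions, so $\theta(\gamma_j)=0$ in either case. Since $\theta(\gamma)=1\neq0$, the point $\xi$ lies in some $B_j$. Thus the rectangles cover $T$ apart from finitely many vertical segments, and
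\[ D^2\leq N\cdot\tfrac34L^2\leq 21KL^2D. \qedhere \]
\end{proof}

\section{Filling functions in higher dimensions}\label{sec:higher}

In~\cite{AM21}, Theorem~\ref{thm:main} is deduced from an inequality between filling functions. We have not needed it, but the method of Section~\ref{sec:algebra} proves it as well.

Let $R$ be a subring of $\Q$ and let $G$ be of type $R\mbox{-}FP_{n+1}$. Take a free $RG$-resolution $P_*$ of $R$ that is finitely generated up to degree $n+1$, with the $\ell_1$-norms $\|\cdot\|$ given by a choice of bases. For $z\in Z_n(P)=\partial P_{n+1}$, put $\Fill(z)=\inf\{\|c\| : \partial c=z\}$. Choose an \emph{integral part} $I_G$, meaning a finitely generated $\Z G$-submodule that spans $Z_n(P)$ over $R$, and set
\[ \FV^{n+1}_{G,R}(k)=\sup\{\Fill(z) : z\in I_G,\ \|z\|\leq k\}. \]
Write $F\preceq F'$ if $F(k)\leq CF'(Ck+C)+Ck+C$ for some $C$ and all $k$. The function $\FV^{n+1}_{G,R}$ is regarded up to the associated equivalence, under which it is independent of the choices~\cite[Section 3]{AM21}.

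\begin{theorem}[{\cite[Theorem 1.7]{AM21}}]
If $H\leq G$ are both of type $R\mbox{-}FP_{n+1}$ and $\cd_R(G)\leq n+1$, then $\FV^{n+1}_{H,R}\preceq\FV^{n+1}_{G,R}$.
\end{theorem}

\begin{proof}
Take $P_*$ for $G$ and $Q_*$ for $H$ as above. Both are free $RH$-resolutions of $R$, so there are $RH$-chain maps $\iota\colon Q_*\to P_*$ and $\rho\colon P_*\to Q_*$, and an $RH$-linear homotopy $h$ from $\rho\iota$ to the identity. Choose $I_H$, and then choose $I_G$ to contain $\iota(I_H)$. The dimension bound makes $Z_n(P)$ projective, so $\partial$ has an $RG$-linear section $f\colon Z_n(P)\to P_{n+1}$.

An equivariant linear map between based free modules is bounded on the span of finitely many orbits of basis elements. So a single integer $C$ bounds $\iota$ and $h$ on $Q_n$, bounds $f\partial$ on $P_{n+1}$, and bounds $\rho$ on the finitely generated $RH$-module $f\iota(Z_n(Q))$. Let $z\in I_H$, and let $c\in P_{n+1}$ satisfy $\partial c=\iota z$. Then
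\[ \partial(\rho f\iota z+hz)=\rho\iota z+\partial hz=z, \qquad
\|\rho f\iota z+hz\|\leq C\|f\partial c\|+C\|z\|\leq C^2\|c\|+C\|z\|. \]
Taking the infimum over $c$ gives $\FV^{n+1}_{H,R}(k)\leq C^2\FV^{n+1}_{G,R}(Ck)+Ck$.
\end{proof}

\end{document}
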